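\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}

\title{Fisher Markets with Linear Constraints:\\ A Short Proof of the Equilibrium Characterization\\ via Expenditure Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Equilibria of a linear Fisher market are the solutions of the Eisenberg--Gale convex program. When buyers also face linear constraints of their own, Jalota, Pavone, Qi and Ye showed that equilibria are instead the fixed points of a budget perturbed social optimization problem (BP-SOP). We give a shorter proof of their theorem by asking each buyer to minimize her expenditure rather than maximize her utility. The optimality conditions of this linear program are, term for term, those of BP-SOP, and the fixed point equation says that its optimal value is the buyer's budget. Thus the proof needs no multiplier for the budget constraint and no conversion between two systems of dual variables. It also identifies the fixed points when the non-satiation hypothesis of the theorem fails: they are exactly the equilibria in which every buyer holds a cheapest optimal bundle.
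\end{abstract}

\section{Introduction}

In a Fisher market, buyers with fixed budgets compete for divisible goods in fixed supply. Eisenberg and Gale \cite{EG} found that a single convex program, which maximizes the budget weighted sum of the logarithms of the utilities, describes the equilibria of such a market when utilities are linear. Its primal solutions are the allocations and its dual solutions are the prices.

Many buyers are limited by more than money. For instance, they may be allowed only one unit in total from some group of goods. Jalota, Pavone, Qi and Ye \cite{JPQY} studied markets in which each buyer $i$ has constraints $A_ix_i\le b_i$, and showed that adding these constraints to the Eisenberg--Gale program does not, in general, yield an equilibrium. Their main result repairs the program by raising the weight of buyer $i$ from her budget $w_i$ to $w_i+\lambda_i$. Equilibria then correspond to the fixed points $\lambda_i=r_i\cdot b_i$, where $r_i$ is the multiplier of her constraints in the perturbed program. In this work, we give a simpler proof of that result.

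\subsection{Our Contribution}

The proof in \cite{JPQY} sets up two Karush--Kuhn--Tucker (KKT) systems, one for the social problem and one for the buyer's utility maximization problem. The two do not match, because the first measures its multipliers in money and the second in utility. One must therefore show that the multiplier of the budget constraint is positive, rescale the dual variables once in each direction, and each time recover a budget identity from the rescaled system.

We remove this translation by changing the buyer's problem. Consider the linear program that finds the \emph{cheapest} way for a buyer to reach the utility she has been given. The theorem follows from two observations.
\begin{enumerate}
\item[(i)] The KKT conditions of the social problem \emph{are} the optimality conditions of these linear programs, with the same multipliers $r_i$. The dual objective of buyer $i$ is $w_i+\lambda_i-r_i\cdot b_i$.
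\item[(ii)] A bundle maximizes utility exactly when it is a cheapest bundle and costs $w_i$.
\end{enumerate}
The first is seen by inspection and the second has an elementary proof of a few lines. The only result we import is linear programming duality, which \cite{JPQY} also uses to obtain multipliers for the buyer's problem. We prove the theorem under its original hypotheses, with prices and constraint coefficients of either sign. We then show what remains true without the non-satiation hypothesis, and recover the extension to homogeneous utilities.

\subsection{Related Work}

The theorem, the perturbed program and the fixed point equation are all due to \cite{JPQY}. Our numbering and comparisons refer to their June 2021 preprint, where the result is Theorem~5. We know of no other proof than theirs. Describing equilibria by a fixed point in the space of welfare weights goes back to Negishi \cite{Negishi}.

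The ingredients of our proof are classical. The equivalence of utility maximization and expenditure minimization is a staple of consumer theory \cite[Proposition~3.E.1]{MWG}, and Lemma~\ref{lem:cheap} is the textbook argument adapted to constrained buyers and signed prices. The closest use of this idea that we know is by Goktas, Areyan Viqueira and Greenwald \cite{GAG}, who express the dual of the Eisenberg--Gale program through expenditure functions for homogeneous utilities without additional constraints. The price $\beta_i$ of a unit of utility is likewise a familiar variable of that dual \cite{Cole}.

The requirement that buyers choose cheapest optimal bundles comes from Hylland and Zeckhauser \cite{HZ}. Garg, Tao and V\'egh \cite{GTV} study such \emph{thrifty} equilibria in constrained Fisher markets, and compute prices from the dual of the utility maximization program after a change of variables. What we add to this literature is observation~(i) and the proof that it yields.

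\medskip
\noindent\textbf{Organization}: Section~\ref{sec:ind} describes the buyer's problem and replaces it by expenditure minimization. Section~\ref{sec:soc} introduces the social problem, proves the theorem and gives two extensions. Section~\ref{sec:con} concludes.

\section{The Individual Problem and Cheapest Bundles}\label{sec:ind}

In this section we consider one buyer at a time. We set up the market in Section~\ref{sec:model}, pass to expenditure minimization in Section~\ref{sec:cheap}, and write down the dual of that problem in Section~\ref{sec:dual}.

\subsection{Modelling Framework}\label{sec:model}

There are $n$ buyers and $m$ goods, with supply vector $\bar s\in\R^m_{\ge0}$. Buyer $i$ has a utility vector $u_i\in\R^m$, a budget $w_i>0$, and a set of permitted bundles
\[
X_i=\{z\in\R^m_{\ge0}: A_iz\le b_i\},\qquad A_i\in\R^{l_i\times m},\quad b_i\in\R^{l_i}_{\ge0}.
\]
Positivity of $w_i$ and non-negativity of $b_i$ are conventions of \cite{JPQY} (Sections~3.6 and~2.1 there). In particular, $X_i$ is convex and contains $0$. At prices $p\in\R^m$, the buyer's \emph{individual optimization problem} is
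\begin{equation}\tag{IOP}
\max\{\,u_i\cdot z : z\in X_i,\ p\cdot z\le w_i\,\}.
\end{equation}
An allocation $x=(x_1,\dots,x_n)$ is \emph{feasible} if $x_i\in X_i$ for all $i$ and $\sum_i x_i=\bar s$. Throughout, we write $U_i=u_i\cdot x_i$.

\begin{definition}[Market Equilibrium]
A pair $(x,p)$ is an \emph{equilibrium} if $x$ is feasible and, for every $i$, the bundle $x_i$ solves IOP and $p\cdot x_i=w_i$.
\end{definition}

The theorem of \cite{JPQY} has the following hypothesis.

\begin{assumption}[Unconstrained Good]\label{as}
For each buyer $i$ there is a good $j$ such that $u_{ij}>0$ and column $j$ of $A_i$ is zero.
\end{assumption}

\subsection{Optimal Bundles Are Cheapest Bundles}\label{sec:cheap}

Given a bundle $x_i\in X_i$, the \emph{expenditure minimization problem} asks for the cheapest permitted bundle that is at least as good:
\begin{equation}\tag{EMP}
\min\{\,p\cdot z : z\in X_i,\ u_i\cdot z\ge U_i\,\}.
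\end{equation}
Note that $x_i$ is always feasible for this program. We say that $x_i$ \emph{solves EMP at cost $c$} if it is optimal and $p\cdot x_i=c$.

\begin{lemma}[Utility Maximization and Expenditure Minimization]\label{lem:cheap}
Under Assumption~\ref{as}, a bundle $x_i\in X_i$ solves IOP if and only if it solves EMP at cost $w_i$. In that case $U_i>0$.
\end{lemma}

\begin{proof}
($\Rightarrow$) If a feasible point of EMP cost less than $w_i$, then adding a little of the unconstrained good to it would give an affordable bundle in $X_i$ with utility above $U_i$. So every feasible point costs at least $w_i$, while $x_i$ costs at most $w_i$.

($\Leftarrow$) The bundle $0\in X_i$ costs less than $w_i$, so it is infeasible for EMP, that is, $U_i>0$. Suppose $z\in X_i$ has $p\cdot z\le w_i$ and $u_i\cdot z>U_i$, and put $\theta=U_i/(u_i\cdot z)\in(0,1)$. Then $\theta z\in X_i$ has utility $U_i$ and costs at most $\theta w_i<w_i$, a contradiction.
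\end{proof}

Hence, for a feasible allocation $x$, the pair $(x,p)$ is an equilibrium if and only if every $x_i$ solves IOP, and if and only if every $x_i$ solves EMP at cost $w_i$.

\subsection{The Dual of the Expenditure Problem}\label{sec:dual}

We use the duality theorem of linear programming in the following form \cite[Sections~7.4 and~7.9]{Schrijver}. A feasible point $z$ of $\min\{c\cdot z: Mz\ge d,\ z\ge0\}$ is optimal if and only if there is a vector $y\ge0$ with
\[
M^{T}y\le c,\qquad z\cdot(c-M^{T}y)=0,\qquad y\cdot(Mz-d)=0,
\]
and every such $y$ satisfies $c\cdot z=d\cdot y$.

For EMP we have $c=p$, $M=\binom{u_i^T}{-A_i}$ and $d=(U_i,-b_i)$. Write $y=(\beta_i,r_i)$. The utility constraint is tight at $z=x_i$, so the conditions on $y$ become
\begin{equation}\label{eq:cert}
\beta_iu_i\le p+A_i^Tr_i,\qquad
x_i\cdot\bigl(p+A_i^Tr_i-\beta_iu_i\bigr)=0,\qquad
r_i\cdot(b_i-A_ix_i)=0 .
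\end{equation}
We call a pair $(\beta_i,r_i)\ge0$ satisfying \eqref{eq:cert} a \emph{certificate} for $x_i$. In these terms, duality says that $x_i$ solves EMP if and only if it has a certificate, and that every certificate satisfies
\begin{equation}\label{eq:value}
p\cdot x_i=\beta_iU_i-r_i\cdot b_i .
\end{equation}

\section{The Budget Perturbed Social Problem}\label{sec:soc}

We now turn to the market as a whole. Section~\ref{sec:bpsop} defines the social problem and Section~\ref{sec:main} proves the theorem. Sections~\ref{sec:thrifty} and~\ref{sec:hom} relax its hypotheses.

\subsection{The Program and Its Fixed Points}\label{sec:bpsop}

For perturbations $\lambda\in\R^n_{\ge0}$, the \emph{budget perturbed social optimization problem} BP-SOP$(\lambda)$ is
\[
\max\Bigl\{\,\sum_{i=1}^n(w_i+\lambda_i)\log(u_i\cdot x_i)\ :\ \sum_{i=1}^n x_i=\bar s,\quad A_ix_i\le b_i,\quad x_i\ge0\ \ \forall i\Bigr\}.
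\]
Let $p$ be the multiplier of the supply constraints and $r_i$ that of $A_ix_i\le b_i$. The objective is concave and smooth on its open domain and the constraints are affine. So, as in \cite{JPQY}, optimal primal and dual solutions are those that satisfy the KKT conditions, which we now spell out.

\begin{definition}[Solutions and Fixed Points]\label{def:sol}
A triple $(x,p,r)$ is a \emph{solution} of BP-SOP$(\lambda)$ if $x$ is feasible and, for every $i$, we have $U_i>0$, $r_i\ge0$ and
\begin{equation}\label{eq:kkt}
\frac{w_i+\lambda_i}{U_i}\,u_i\le p+A_i^Tr_i,\qquad
x_i\cdot\Bigl(p+A_i^Tr_i-\frac{w_i+\lambda_i}{U_i}\,u_i\Bigr)=0,\qquad
r_i\cdot(b_i-A_ix_i)=0 .
\end{equation}
The solution is a \emph{fixed point} if $\lambda_i=r_i\cdot b_i$ for every $i$.
\end{definition}

\subsection{Fixed Points Are Market Equilibria}\label{sec:main}

Observe that \eqref{eq:kkt} is \eqref{eq:cert} with $\beta_i=(w_i+\lambda_i)/U_i$. This gives the main result.

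\begin{theorem}[Equilibrium Characterization {\cite[Theorem~5]{JPQY}}]\label{thm:main}
Suppose that Assumption~\ref{as} holds.
\begin{enumerate}
\item[(a)] Let $(x,p,r)$ be a solution of BP-SOP$(\lambda)$. Then $(x,p)$ is an equilibrium if and only if the solution is a fixed point.
\item[(b)] For every equilibrium $(x,p)$ there are $\lambda$ and $r$ such that $(x,p,r)$ is a fixed point solution of BP-SOP$(\lambda)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By \eqref{eq:kkt}, the pair $\bigl((w_i+\lambda_i)/U_i,\ r_i\bigr)$ is a certificate for $x_i$. So $x_i$ solves EMP, and by \eqref{eq:value} it does so at cost
\[
w_i+\lambda_i-r_i\cdot b_i .
\]
By Lemma~\ref{lem:cheap}, $(x,p)$ is an equilibrium if and only if this cost is $w_i$ for every $i$.

(b) By Lemma~\ref{lem:cheap}, $U_i>0$ and $x_i$ solves EMP at cost $w_i$. Take a certificate $(\beta_i,r_i)$ and set $\lambda_i=r_i\cdot b_i\ge0$. Then \eqref{eq:value} reads $\beta_i=(w_i+\lambda_i)/U_i$, so \eqref{eq:cert} is \eqref{eq:kkt}.
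\end{proof}

Part~(b) and the ``if'' half of part~(a) are the two implications proved in \cite{JPQY}. The ``only if'' half adds that a solution which is not a fixed point leaves some buyer with a bundle that does not solve her IOP.

The proof also explains the perturbation. The multiplier $\beta_i$ is the buyer's marginal cost of utility, and at an equilibrium $\lambda_i=\beta_iU_i-w_i$. Thus $\lambda_i$ is the amount by which her utility, valued at its marginal cost, exceeds what she paid for it. When $b_i=0$, marginal and average cost agree by \eqref{eq:value}, and no perturbation is needed.

\subsection{Markets without an Unconstrained Good}\label{sec:thrifty}

Assumption~\ref{as} was used only in the forward direction of Lemma~\ref{lem:cheap}, so it is easy to see what happens without it. Following \cite{GTV}, call an equilibrium \emph{thrifty} if each $x_i$ has the least cost among the optimal solutions of buyer $i$'s IOP.

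\begin{corollary}[Fixed Points Are Thrifty Equilibria]\label{cor:thrifty}
Without Assumption~\ref{as}, both parts of Theorem~\ref{thm:main} hold with ``thrifty equilibrium'' in place of ``equilibrium''.
\end{corollary}

Appendix~\ref{app:thrifty} contains the proof, together with an equilibrium that is not thrifty. Thriftiness is therefore exactly the property that Assumption~\ref{as} is needed to secure.

\subsection{Homogeneous Utilities}\label{sec:hom}

Corollary~2 of \cite{JPQY} extends the theorem to concave utilities that are homogeneous of degree one, by an argument that uses their gradients. This extension follows from the linear case.

\begin{corollary}[Characterization for Homogeneous Utilities]\label{cor:hom}
Replace each linear utility by a function $v_i:\R^m_{\ge0}\to\R$ that is concave, homogeneous of degree one, and strictly increasing in some good whose column in $A_i$ is zero. Then both parts of Theorem~\ref{thm:main} hold for every allocation $x$ such that each $v_i$ is differentiable at $x_i$.
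\end{corollary}

The idea is to apply Theorem~\ref{thm:main} to the linear market with $u_i=\nabla v_i(x_i)$. Appendix~\ref{app:hom} gives the details and shows that some regularity at $x_i$ is necessary.

\section{Conclusions and Future Work}\label{sec:con}

We have shown that the KKT conditions of BP-SOP consist of market clearing together with one expenditure minimization problem per buyer. Read in this way, the fixed point equation of \cite{JPQY} says that each buyer's minimum expenditure equals her budget, which is the classical condition for her bundle to be optimal.

Our argument says nothing about how to find a fixed point. By \eqref{eq:value}, the update $\lambda_i\leftarrow r_i\cdot b_i$ proposed in \cite{JPQY} is the same as $\lambda_i\leftarrow\lambda_i+(w_i-p\cdot x_i)$, which raises each weight by the buyer's unspent money. It would be interesting to know whether this form helps to identify markets on which the iteration converges.

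\begin{thebibliography}{10}

\bibitem{Cole}
R.~Cole, N.~R. Devanur, V.~Gkatzelis, K.~Jain, T.~Mai, V.~V. Vazirani and S.~Yazdanbod.
Convex program duality, Fisher markets, and Nash social welfare.
In \emph{Proc.\ EC}, 2017. arXiv:1609.06654.

\bibitem{EG}
E.~Eisenberg and D.~Gale.
Consensus of subjective probabilities: the pari-mutuel method.
\emph{Annals of Mathematical Statistics} 30 (1959), 165--168.

\bibitem{GTV}
J.~Garg, Y.~Tao and L.~A. V\'egh.
Approximating equilibrium under constrained piecewise linear concave utilities with applications to matching markets.
In \emph{Proc.\ SODA}, 2022. arXiv:2107.05700.

\bibitem{GAG}
D.~Goktas, E.~Areyan Viqueira and A.~Greenwald.
A consumer-theoretic characterization of Fisher market equilibria.
In \emph{Proc.\ WINE}, 2021. arXiv:2107.08153.

\bibitem{HZ}
A.~Hylland and R.~Zeckhauser.
The efficient allocation of individuals to positions.
\emph{Journal of Political Economy} 87 (1979), 293--314.

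\bibitem{JPQY}
D.~Jalota, M.~Pavone, Q.~Qi and Y.~Ye.
Fisher markets with linear constraints: equilibrium properties and efficient distributed algorithms.
arXiv:2106.10412, June 2021.
Journal version: \emph{Games and Economic Behavior} 141 (2023), 223--260.

\bibitem{MWG}
A.~Mas-Colell, M.~D. Whinston and J.~R. Green.
\emph{Microeconomic Theory}. Oxford University Press, 1995.

\bibitem{Negishi}
T.~Negishi.
Welfare economics and existence of an equilibrium for a competitive economy.
\emph{Metroeconomica} 12 (1960), 92--97.

\bibitem{Schrijver}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Proof of Corollary~\ref{cor:thrifty}}\label{app:thrifty}

\begin{proof}
We claim that $x_i\in X_i$ solves EMP at cost $w_i$ if and only if it costs $w_i$ and is a cheapest optimal solution of IOP.

Suppose that $x_i$ solves EMP at cost $w_i$. The backward direction of Lemma~\ref{lem:cheap} does not use Assumption~\ref{as}, and shows that $U_i>0$ and that $x_i$ solves IOP. Every optimal solution of IOP is feasible for EMP, so none is cheaper than $x_i$.

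Conversely, suppose that $x_i$ costs $w_i$ and is a cheapest optimal solution of IOP. A feasible point of EMP costing less than $w_i$ would be a cheaper optimal solution of IOP, so there is none. This proves the claim.

The proof of Theorem~\ref{thm:main} now applies word for word, with the claim in place of Lemma~\ref{lem:cheap}.
\end{proof}

For an equilibrium that is not thrifty, take one buyer with $w=1$, $u=(1,1)$ and the constraint $z_1+z_2\le1$. Let $\bar s=(\frac12,\frac12)$ and $p=(\frac12,\frac32)$. The bundle $\bar s$ is optimal and costs $1$, so $(\bar s,p)$ is an equilibrium. But $(1,0)$ is also optimal and costs $\frac12$, so this equilibrium comes from no fixed point.

\subsection{Proof of Corollary~\ref{cor:hom}}\label{app:hom}

\begin{proof}
Fix $x$ and put $u_i=\nabla v_i(x_i)$. We compare the given market with the linear market that has utility vectors $u_i$.

First, if $j$ is the unconstrained good of buyer $i$ and $e_j$ its unit vector, then concavity gives $u_{ij}\ge v_i(x_i+e_j)-v_i(x_i)>0$. So the linear market satisfies Assumption~\ref{as}.

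Second, a concave function that is differentiable at a point of a convex set is maximized over the set at that point if and only if its linearization there is. So $(x,p)$ is an equilibrium of one market if and only if it is an equilibrium of the other.

Third, differentiating $v_i(tx_i)=t\,v_i(x_i)$ at $t=1$ gives $u_i\cdot x_i=v_i(x_i)$. The KKT conditions of the social problem at $x$ involve $v_i$ only through $v_i(x_i)$ and $\nabla v_i(x_i)$, so in both markets they are \eqref{eq:kkt}.

Applying Theorem~\ref{thm:main} to the linear market completes the proof.
\end{proof}

The regularity hypothesis cannot simply be dropped. Take one buyer with $w=1$, $v(z)=(\sqrt{z_1}+\sqrt{z_2})^2$ and the constraint $z_1\le0$, and let $\bar s=(0,1)$. Then $x=\bar s$ and $p=(1,1)$ form an equilibrium. However, the partial derivative of $v$ in $z_1$ is infinite at $x$, so the social problem has no finite multipliers for any $\lambda\ge0$.

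\end{document}
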